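# The minimum degree forcing disjoint multiply chorded cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d_c(k)$ be the least integer $d$ such that every graph with at least $(c+1)k$ vertices and minimum degree at least $d$ contains $k$ vertex-disjoint cycles, each with at least $(c+1)(c-2)/2$ chords. Gould, Horn and Magnant conjectured that $d_c(k)=ck$, which would generalize both the Corrádi–Hajnal theorem and the Hajnal–Szemerédi theorem. Chiba and Lichiardopol showed that $d_c(k)\le (c+1)k-1$, and the exact value is known for $c\le 3$. We determine it in all remaining cases: for all $c\ge4$ and $k\ge1$,
$$d_c(k)=(c+1)k-1-\left\lfloor \frac{2(k-1)}{c}\right\rfloor .$$

## 1. Introduction

A *chord* of a cycle in a graph is an edge joining two non-consecutive vertices of the cycle. Minimum degree conditions for vertex-disjoint cycles go back to Corrádi and Hajnal [2], who proved that every graph with at least $3k$ vertices and minimum degree at least $2k$ contains $k$ disjoint cycles. The theorem of Hajnal and Szemerédi [7] extends the case of exactly $3k$ vertices to larger cliques. It implies that a graph with $(c+1)k$ vertices and minimum degree at least $ck$ can be partitioned into $k$ copies of $K_{c+1}$.

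A Hamilton cycle of $K_{c+1}$ has
$$f(c):=\frac{(c+1)(c-2)}{2}$$
chords. For a given $c\ge2$, we call a cycle *rich* if it has at least $f(c)$ chords. Every graph with minimum degree at least $c$ contains a rich cycle (see [6, 5]). Let $d_c(k)$ be the least integer $d$ such that every graph with at least $(c+1)k$ vertices and minimum degree at least $d$ contains $k$ disjoint rich cycles.

Gould, Horn and Magnant [5] conjectured that $d_c(k)=ck$ for all $c\geq2$ and $k\geq1$. They proved that minimum degree $ck$ suffices under further assumptions, which include that the order is very large compared with $c$ and $k$. For $c=2$ the conjecture is the Corrádi–Hajnal theorem. For $c=3$, Gould, Hirohata and Horn [4] showed that minimum degree $3k$ suffices in graphs with at least $6k$ vertices, and Qiao and Zhang [11] proved $d_3(k)\le\lceil 7k/2\rceil$. Santana and Van Bonn [12] then obtained the sharp value $d_3(k)=\lceil(10k-1)/3\rceil$, so the conjectured formula needs a correction. For general $c$ and $k$, the best upper bound we know of was derived from the partition theorem of Stiebitz [13].

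**Theorem 1.1** (Chiba–Lichiardopol [1]). *For all $c\ge2$ and $k\ge1$, we have $d_c(k)\le (c+1)k-1$.*

Our main result determines $d_c(k)$ in all the remaining cases.

**Theorem 1.2.** *For all integers $c\ge4$ and $k\ge1$,*
$$d_c(k)=(c+1)k-1-\left\lfloor \frac{2(k-1)}{c}\right\rfloor .$$

For $c=2$ and $c=3$ this formula gives the values found in [2] and [12], so it holds for every $c\ge 2$. It exceeds $ck$ whenever $c\ge3$ and $k\ge2$.

We deduce the upper bound from the following theorem. It shows that, already at a smaller minimum degree, the only obstruction is a shortage of copies of $K_{c+1}$.

**Theorem 1.3.** *Let $c\ge4$ and $k\ge1$ be integers, and let $G$ be an $n$-vertex graph with*
$$\delta(G)\ge ck+\frac{c(k-1)}{c+4}.$$
*Then $G$ contains $k$ disjoint rich cycles if and only if it contains at least $(c+2)k-n$ disjoint copies of $K_{c+1}$. In particular, it contains $k$ disjoint rich cycles whenever $n\ge(c+2)k$.*

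An outline of the proof is given at the start of Section 4.

All graphs are finite and simple. We often identify a vertex set with the subgraph it induces. We write $d(v,U)$ for the number of neighbors of $v$ in $U$, $e(U)$ for the number of edges inside $U$, and $e(U,W)$ for the number of edges between disjoint sets $U$ and $W$. The closed neighborhood of $v$ is $N[v]$. We abbreviate $U\cup\{x\}$ and $U\setminus\{x\}$ to $U+x$ and $U-x$. A graph is *$t$-degenerate* if every nonempty subgraph has a vertex of degree at most $t$. A graph or vertex set is *rich* if it contains a rich cycle, and *poor* otherwise.

Section 2 contains the construction for the lower bound. Section 3 derives Theorem 1.2 from Theorem 1.3, which is proved in Section 4. Section 5 gives a further consequence and two open questions.

## 2. The construction for the lower bound

A cycle on $t$ vertices has at most $t(t-3)/2$ chords. Hence a rich cycle has at least $c+1$ vertices, and if it has exactly $c+1$, then they induce $K_{c+1}$. Suppose an $n$-vertex graph contains $k$ disjoint rich cycles, $p$ of which have $c+1$ vertices. Then $n\ge(c+2)k-p$. This proves the "only if" part of Theorem 1.3.

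**The lower bound of Theorem 1.2.** Let $n=(c+1)k+r$ with $0\le r\le k-1$. Take a complete $c$-partite graph on $ck+2r+1$ vertices whose parts are as equal as possible. Join it completely to an independent set $I$ of size $k-r-1$, and call the resulting $n$-vertex graph $G_r$.

Every copy of $K_{c+1}$ in $G_r$ meets $I$, and $|I|<k-r=(c+2)k-n$. So $G_r$ does not contain $k$ disjoint rich cycles. Its largest part has $k+\lfloor 2r/c\rfloor+1$ vertices, so
$$\delta(G_r)=ck+r-\left\lfloor \frac{2r}{c}\right\rfloor-1 .$$
Taking $r=k-1$ gives the required bound. In this case $G_r$ is the $c$-partite Turán graph on $(c+2)k-1$ vertices. ∎

## 3. Proof of Theorem 1.2

We assume Theorem 1.3 in this section. We use the Hajnal–Szemerédi theorem [7] in the following form: if the complement of $G$ has maximum degree less than $q$, then $V(G)$ can be partitioned into $q$ cliques whose sizes differ by at most one.

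Let $G$ have $n\ge(c+1)k$ vertices and minimum degree $ck+\sigma$, where $\sigma\ge k-1-\lfloor 2(k-1)/c\rfloor$. Since $(c-2)(c+4)\ge c^2$ for $c\ge4$,
$$\sigma\ge\frac{(c-2)(k-1)}{c}\ge\frac{c(k-1)}{c+4}.$$
Thus Theorem 1.3 applies, and we are done if $n\ge(c+2)k$. Otherwise write $n=(c+1)k+r$ with $0\le r\le k-1$. We must find $k-r$ disjoint copies of $K_{c+1}$.

The complement of $G$ has maximum degree $k+r-\sigma-1$. So $G$ can be partitioned into $q=\max\{k,\,k+r-\sigma\}$ cliques whose sizes differ by at most one. If $q=k$, each of them has at least $c+1$ vertices. If $q>k$, then $c\sigma\ge(c-2)r$ gives
$$n-cq=k+r-c(r-\sigma)\ge k-r.$$
Hence at least $\min\{q,\,n-cq\}\ge k-r$ of the cliques have at least $c+1$ vertices. Together with Section 2, this proves Theorem 1.2. ∎

The same argument gives more. If $n=(c+1)k+r$ and
$$\frac{c^2(k-1)}{(c-2)(c+4)}\le r\le k-1,$$
then the exact minimum degree forcing $k$ disjoint rich cycles in graphs of order $n$ is $ck+r-\lfloor 2r/c\rfloor$.

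## 4. Proof of Theorem 1.3

We first outline the argument. We pack rich $c$-degenerate sets $U$ into $G$, giving priority to those with large $e(U)-c|U|$. Weights of this kind on degenerate sets come from Stiebitz [13].

The main structural step is Lemma 4.5. It shows that a vertex has at most $c+1$ neighbors in a set chosen this way, and that equality forces the set to be nearly complete. Moreover, a vertex with $c+1$ neighbors in the set can be exchanged with several of its vertices at no cost.

If the packing has fewer than $k$ members, we choose a poor set $X$ outside it with as many edges as possible. Maximizing the edges outside an optimal packing and then switching vertices is a familiar device; see He, Ma, Ma and Ye [8, Lemma 4.1] for cliques. Here it bounds the number of edges between the packing and $c+2$ low-degree vertices of $X$, which contradicts the minimum degree condition.

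The facts we need about poor graphs are proved by Pósa rotations [10]. Related counts of chords appear in [6] and in Dvořák, Martins, Thomassé and Trotignon [3].

Throughout this section we fix $c\ge4$ and write $m=c+2$ and $f=f(c)$. For a vertex $v$ of a graph $X$, let $\operatorname{def}(v)=c+1-d_X(v)$. Let $\operatorname{def}(S)=\sum_{v\in S}\operatorname{def}(v)$, and put
$$\operatorname{def}^+(X)=\sum_{v\in V(X)}\max\{\operatorname{def}(v),0\}.$$

Let $P$ be a path that is longest among the paths with the same first vertex. Its last vertex $u$ has all its neighbors on $P$. If $z$ is one of them and $z^+\ne u$ is the successor of $z$, then replacing the edge $zz^+$ by $zu$ gives a path with the same first vertex and with last vertex $z^+$. This operation is a *rotation*, and it is reversible. The *terminal set* of $P$ is the set of last vertices of all paths obtained from $P$ by zero or more rotations.

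**Lemma 4.1.** *Let $X$ be a poor graph with $\delta(X)\ge2$. Let $S$ be a terminal set and $s=|S|$. There is an integer $g\ge1$ such that the following hold.*

(a) *Every $u\in S$ has at most $s-g$ neighbors in $S$ and at most $g$ neighbors outside $S$. In particular, $d_X(u)\le s$.*

(b) $\operatorname{def}(S)\ge (s-c)(c-1)+4$.

(c) $2\operatorname{def}(S)\ge c+4-(c-s)^2+g(s-2)$.

(d) *$\operatorname{def}(S)\ge c+1$, and the average of $d_X$ over $S$ is less than $c$.*

*Proof.* Let $\mathcal P$ be the family of paths obtained by rotations. A rotation exchanges $zz^+$ for $zu$, where both $z^+$ and $u$ lie in $S$. So all paths in $\mathcal P$ have the same number of edges with exactly one end in $S$. They start outside $S$ and end in $S$, so this number is $2g-1$ for some $g\ge1$.

On each path, exactly $g$ vertices outside $S$ and exactly $s-g$ vertices of $S$ are followed by a vertex of $S$. Every neighbor of the last vertex is followed by a vertex of $S$. This proves (a).

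Choose a path in $\mathcal P$ and a neighbor $z$ of its last vertex $u$ so that the cycle $C$, formed by $uz$ and the segment from $z$ to $u$, is as long as possible. By induction on the number of rotations, all paths in $\mathcal P$ share the initial segment ending at $z$, because a neighbor of a last vertex lying before $z$ would give a longer cycle. Thus $z\notin S$, and $C$ contains $S$ together with all neighbors of vertices of $S$.

It follows that $C$ has at least
$$\frac12\sum_{v\in S}(d_X(v)-2)=\frac{s(c-1)-\operatorname{def}(S)}{2}$$
chords. It has at most $f-1=(c^2-c-4)/2$ chords, which gives (b).

Next, exactly $2g+(s-g)=s+g$ edges of $C$ meet $S$. By (a), at least $s(c+1)-\operatorname{def}(S)-s(s-g)/2$ edges of $X$ meet $S$, and all of them have both ends on $C$. Hence
$$s(c+1)-\operatorname{def}(S)-\frac{s(s-g)}2-(s+g)\le\frac{c^2-c-4}{2},$$
which rearranges to (c).

For (d), we need $\operatorname{def}(S)\ge c+1$ and $\operatorname{def}(S)>s$. Note that $s\ge2$ by (a). If $s\le c-1$, then (a) gives
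$$\operatorname{def}(S)\ge s(c+1-s)\ge 2c-2>c+1. \tag{1}$$
If $s=c$, then (c) gives $\operatorname{def}(S)\ge c+1$. If $s\ge c+1$, then (b) gives $\operatorname{def}(S)\ge s+2$. ∎

The first vertex of a path is not in its terminal set, and we may choose this vertex freely. So (d) has the following consequence:

$(\ast)$ *If $\delta(X)\ge2$ and all vertices of $X$, with at most one exception, have degree at least $c$, then $X$ is rich.*

In particular, poor graphs are $(c-1)$-degenerate, and adding one vertex to a poor graph gives a $c$-degenerate graph.

We now use both ends of a path. An *end-vertex* of $X$ is an end of a longest path in some component, and an *end-set* is the terminal set of such a path. Every end-set consists of end-vertices and misses at least one end-vertex, namely the first vertex of its path.

**Lemma 4.2.** *Let $X$ be a poor non-Hamiltonian graph with $\delta(X)\ge2$.*

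(a) *For every end-vertex $u$ there are end-sets $S$ and $S'$ with $u\in S$, $S'\not\subseteq S$ and $S'\cap N[u]=\emptyset$.*

(b) *If every end-vertex has degree at least $c-1$ and some end-vertex has degree at least $c$, then $\operatorname{def}^+(X)>2c$.*

*Proof.* (a) Let $P$ be a longest path of its component, running from a vertex $v$ to $u$, and let $S$ be its terminal set. If $X$ is disconnected, take any end-set $S'$ in another component.

Otherwise let $S'$ be the terminal set of the reverse of $P$. Then $v\in S'\setminus S$ and $u\notin S'$. If $u$ had a neighbor in $S'$, there would be a cycle with vertex set $V(P)$. As $X$ is connected and non-Hamiltonian, this would give a path longer than $P$.

(b) Suppose that $\operatorname{def}^+(X)\le 2c$. By Lemma 4.1(a) and (b), every end-set has $c-1$, $c$ or $c+1$ vertices. Thus $0\le\operatorname{def}(v)\le2$ for every end-vertex $v$.

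Let $u$ be an end-vertex of largest degree $D$, so $D\in\{c,c+1\}$. Take $S,S'$ as in (a), and let $s,g$ be the parameters of $S$. The set $O=S\cap S'$ avoids $N[u]$, and $u$ has at least $D-g$ neighbors in $S$. Therefore
$$|O|\le s-1-D+g. \tag{2}$$
If $s=c+1$, then Lemma 4.1(b) and (c) show that $g\le3$ and
$$\operatorname{def}(S)\ \ge\ c+3,\quad \frac{3c+1}{2},\quad 2c\qquad\text{for } g=1,2,3\text{ respectively.} \tag{3}$$
We show that $\operatorname{def}(S\cup S')>2c$, which is a contradiction.

Suppose first that $D=c+1$. Then $s=c+1$ and $|O|\le g-1$. By (3),
$$\operatorname{def}(S\setminus O)\ge\operatorname{def}(S)-2(g-1)\ge c.$$
Also $\operatorname{def}(S')\ge c+1$ by Lemma 4.1(d). Adding these gives the desired inequality.

Now let $D=c$, so that every end-vertex $v$ has $\operatorname{def}(v)\ge1$. We claim that
$$\operatorname{def}(S'\setminus S)\ge c-|O|. \tag{4}$$
If $|O|\ge c-1$, this follows from $S'\not\subseteq S$. If $|S'|\ge c$, it follows by counting vertices. In the remaining case, $|S'|=c-1$ and $|O|\le c-2$. Every vertex $v\in S'$ then has $\operatorname{def}(v)=2$, and $2(c-1-|O|)\ge c-|O|$. This proves (4).

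If $s=c$, then (2), (4) and Lemma 4.1(c) give
$$\operatorname{def}(S\cup S')\ge\frac{c+4+g(c-2)}2+c-g+1=\frac{3c+6+g(c-4)}{2}\ge2c+1 .$$
If $s=c+1$, then (2) and (4) give $\operatorname{def}(S\cup S')\ge\operatorname{def}(S)+c-g$. By (3), this is at least $2c+2$, $(5c-3)/2$ or $3c-3$, according as $g=1,2,3$. Each of these exceeds $2c$. ∎

The next two lemmas are the consequences of Lemma 4.2 that we will use. The first supplies vertices of low degree in a poor graph.

**Lemma 4.3.** *Every poor graph with at least $m$ vertices has $m$ vertices whose degrees sum to less than $cm$.*

*Proof.* Let $X$ be a counterexample with the fewest vertices. List its vertices as $v_1,\dots,v_N$ in nondecreasing order of degree, so that $\sum_{i\le m}d(v_i)\ge cm$. By $(\ast)$ we have $d(v_1)<c$, and hence $d(v_m)\ge c+1$. The average degree is at least $c$, so a Hamilton cycle would have at least $m(c-2)/2\ge f$ chords. Thus $X$ is non-Hamiltonian.

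Suppose that $d(v_1)\le1$. If $N=m$, the degrees sum to at most $c(c+1)+2<cm$. If $N>m$, any $m$ vertices of $X-v_1$ have degree sum at least $\sum_{i=2}^{m+1}d(v_i)-1\ge cm$ in $X-v_1$, contrary to minimality. So $\delta(X)\ge2$.

By Lemma 4.1(d), no end-set has $m$ or more vertices. So all end-vertices have degree at most $c+1$. Suppose an end-set $S$ has $c+1$ vertices. By Lemma 4.1(b), its degrees sum to at most $(c+1)^2-(c+3)$. Adding an end-vertex outside $S$ gives $m$ vertices with degree sum at most $cm-1$, which is impossible. Hence every end-set has at most $c$ vertices, and every end-vertex has degree at most $c$.

We claim that $d(v_m)=c+1$. This is clear if $N=m$. Otherwise, suppose that $h:=d(v_{m+1})\ge m$. Let $u$ be an end-vertex of smallest degree, and let $S'$ be an end-set avoiding $N[u]$. By Lemma 4.1(a), there is a set $A\subseteq S'$ of size $d(u)$. All vertices of $A+u$ have degree at most $c$, so they lie among $v_1,\dots,v_m$.

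For $v\ne u$, let $d'(v)=d(v)$ if $v\in A$, and $d'(v)=d(v)-1$ otherwise. Then $d'(v)\le d_{X-u}(v)$. Moreover, $d'\le h-1$ on $\{v_1,\dots,v_{m+1}\}-u$, and $d'\ge h-1$ on all later vertices. So any $m$ vertices of $X-u$ have degree sum in $X-u$ at least
$$\sum_{i=1}^{m+1}d(v_i)-d(u)-(m-|A|)\ge cm+h-m\ge cm .$$
This contradicts minimality. Thus $d(v_m)\le h\le c+1$, which proves the claim.

It follows that
$$\operatorname{def}^+(X)=\sum_{i\le m}\operatorname{def}(v_i)\le c+2.$$
Each end-set $S$ misses an end-vertex, so $\operatorname{def}(S)\le c+1$. By (1), $|S|=c$. Hence the vertices of $S$ have degree $c$, apart from at most one of degree $c-1$. Lemma 4.2(b) now gives $\operatorname{def}^+(X)>2c$, a contradiction. ∎

The second says that minimum degree $c+1$ leaves two vertices to spare.

**Lemma 4.4.** *Let $W$ be a graph with at least $c+4$ vertices and $\delta(W)\ge c+1$. Let $x,y$ be adjacent vertices of degree $c+1$. Then $x$ has a neighbor $y'$ of degree $c+1$ such that $W-x-y'$ is rich.*

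*Proof.* We may assume that $Z=W-x-y$ is poor. We have $\delta(Z)\ge c-1$. Exactly $2c$ edges join $\{x,y\}$ to $Z$, so $\operatorname{def}^+(Z)\le2c$. A Hamilton cycle of $Z$ would therefore have at least
$$\frac{(c+2)(c-1)-2c}{2}=f$$
chords, so $Z$ is non-Hamiltonian. By Lemma 4.2(b), every end-vertex of $Z$ has degree exactly $c-1$ in $Z$. Such a vertex is adjacent to both $x$ and $y$, and has degree $c+1$ in $W$.

Let $u$ be an end-vertex of $Z$, and let $S'$ be an end-set avoiding $N_Z[u]$. Since $|S'|\ge c-1$, we have $N_W(x)=S'\cup\{u,y\}$. So $y$ is the only common neighbor of $x$ and $u$. In $W-x-u$, the vertex $y$ has degree $c-1$ and all other vertices have degree at least $c$. By $(\ast)$, we may take $y'=u$. ∎

We now turn to packings. A *tile* is a vertex set that is rich and $c$-degenerate. Every rich set contains a tile, since a minimal rich set is a poor set plus one vertex. Put
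$$w(U)=e(U)-c|U|.$$
The *value* of a tile $U$ is the pair $(w(U),-|U|)$, and values are compared lexicographically. Every tile satisfies $w(U)\le-\binom{c+1}2$, by degeneracy. So the copies of $K_{c+1}$ are exactly the tiles with the largest possible value.

**Lemma 4.5.** *Let $U$ be a tile of largest value in a graph $G'$.*

(a) *If $y\in U$ and $d(y,U)\le c$, then $U-y$ is poor.*

(b) *Every vertex $x\in V(G')\setminus U$ has at most $c+1$ neighbors in $U$.*

(c) *Suppose that some $x\in V(G')\setminus U$ has exactly $c+1$ neighbors in $U$. Then $U+x$ has minimum degree at least $c+1$, we have $|U|\le c+2$, and at least four vertices $y\in U$ satisfy $d(y,U)=c$. Each such $y$ is adjacent to $x$, and $U+x-y$ is a tile of the same value as $U$.*

*Proof.* We have $w(U-y)\ge w(U)$. So if $U-y$ were rich, it would be a tile of larger value. This proves (a).

Now let $d(x,U)\ge c+1$ and $W=U+x$. The set $W$ is rich and $w(W)>w(U)$, so $W$ is not $c$-degenerate. Thus it has a subgraph $W'$ of minimum degree at least $c+1$, and $W'-x$ is rich by $(\ast)$. A vertex $y$ of degree at most $c$ in $W$ would lie in $U\setminus V(W')$. Then $U-y$ would be rich, contrary to (a). Hence $\delta(W)\ge c+1$.

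Since $U$ is $c$-degenerate, it has a vertex $y$ with $d(y,U)\le c$. Every such $y$ satisfies $d(y,U)=c$ and is adjacent to $x$. The set $W-y$ is rich by $(\ast)$. It is also $c$-degenerate, because $U-y$ is poor. So it is a tile of size $|U|$ with
$$w(W-y)=w(U)+d(x,U)-(c+1).$$
Therefore $d(x,U)=c+1$, and $W-y$ has the same value as $U$.

If $|U|\ge c+3$, then Lemma 4.4 gives a vertex $y'$ with $d(y',U)=c$ such that $U-y'$ is rich, contrary to (a). So $|U|\le c+2$.

If $|U|=c+1$, then all vertices of $U$ have degree $c$ in $U$. If $|U|=c+2$, then the non-edges of $U$ form a nonempty matching. This matching has at least two edges, since otherwise $U-y=K_{c+1}$ would be rich. In both cases, at least four vertices have degree $c$ in $U$. ∎

In the situation of (c), we say that $x$ is *full to* $U$.

From now on, let $G$ satisfy the degree condition of Theorem 1.3 and contain at least $mk-n$ disjoint copies of $K_{c+1}$. Suppose for a contradiction that $G$ does not contain $k$ disjoint rich cycles. Write $\delta(G)=ck+\sigma$, so that
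$$(c+4)\sigma\ge c(k-1). \tag{5}$$

Choose a sequence $(V_1,\dots,V_\ell)$ of disjoint tiles whose list of values is lexicographically largest, where a list counts as larger than its proper initial segments. Then $\ell\le k-1$. The sequence starts with a maximum family of disjoint copies of $K_{c+1}$. Let $H=V(G)\setminus\bigcup_iV_i$.

For $j\le\ell$, call a sequence $(U_1,\dots,U_j)$ of disjoint tiles *optimal* if $U_i$ has the same value as $V_i$ for each $i\le j$. Every optimal sequence has the following properties.

- Each $U_i$ is a tile of largest value in $G-(U_1\cup\dots\cup U_{i-1})$, so Lemma 4.5 applies to it.
- If $j<\ell$, no tile disjoint from the sequence has larger value than $V_{j+1}$.
- If $j=\ell$, the set of uncovered vertices is poor.

**Lemma 4.6.** *Either $|H|\ge m$ or $|V_\ell|\ge m+1$.*

*Proof.* At least $mk-n$ of the tiles have $m-1$ vertices. So if all tiles have at most $m$ vertices, then
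$$|H|\ge n-m(k-1)+(mk-n)=m.$$
We may therefore assume that $|V_i|\ge m+1$ for some $i$.

Suppose that $|V_\ell|\le m$. The value of $V_i$ is at least that of $V_\ell$, and $V_i$ is larger, so $w(V_i)>w(V_\ell)$. Hence $V_\ell$ is not a copy of $K_{c+1}$. It does not contain one either, as that copy would have larger value. So $|V_\ell|=m$ and a rich cycle spans $V_\ell$, which gives
$$e(V_\ell)\ge f+m=\binom{c+1}2+1.$$

By Lemma 4.5(a), deleting a vertex of degree at most $c$ from $V_i$ leaves a poor set. Continue deleting vertices of minimum degree until a set $A$ of $m$ vertices remains. No deletion decreases $w$, so $w(A)>w(V_\ell)$, and thus $e(A)\ge\binom{m-1}2+2$. By a theorem of Ore [9], every $m$-vertex graph with this many edges is Hamiltonian. A Hamilton cycle of $A$ has more than $f$ chords, although $A$ is poor. This is a contradiction. ∎

The next lemma provides the set $X$ on which we switch.

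**Lemma 4.7.** *There are an optimal sequence $(U_1,\dots,U_j)$ and a poor set $X$ disjoint from it, with $|X|\ge m$, such that the following hold, where $R=V(G)\setminus(X\cup U_1\cup\dots\cup U_j)$.*

(i) *Either $j\le k-1$ and $R=\emptyset$, or $j\le k-2$ and $|R|\le m$.*

(ii) *If $x\in X$, $z\notin X$, and $X-x+z$ is disjoint from some optimal sequence of length $j$, then $d(z,X-x)\le d(x,X)$.*

*Proof.* Suppose first that $|H|\ge m$. Put $j=\ell$. Choose an optimal sequence of length $\ell$ whose set $X$ of uncovered vertices spans as many edges as possible. Then (i) holds with $R=\emptyset$, and (ii) follows from this choice.

Now suppose that $|H|\le m-1$. By Lemma 4.6, $|V_\ell|\ge m+1$. Put $j=\ell-1$. Consider all pairs consisting of an optimal sequence of length $j$ and a poor set $X$ of size $|V_\ell|-1$ disjoint from it. If $y\in V_\ell$ satisfies $d(y,V_\ell)\le c$, then $V_\ell-y$ gives such a pair by Lemma 4.5(a). Choose a pair with $e(X)$ maximum. Then
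$$w(X)\ge w(V_\ell-y)\ge w(V_\ell).$$
Also $|R|=|H|+1\le m$, which gives (i).

If (ii) fails, then $X'=X-x+z$ spans more edges than $X$, so it is rich by the choice of $X$. It is $c$-degenerate, since $X-x$ is poor. Thus $X'$ is a tile with $w(X')>w(V_\ell)$ that is disjoint from an optimal sequence of length $\ell-1$. This is impossible. ∎

We can now complete the proof of Theorem 1.3. Fix $U_1,\dots,U_j$, $X$ and $R$ as in Lemma 4.7. Let $X_0$ consist of $m$ vertices of smallest degree in $G[X]$, and let $x_0\in X_0$ have minimum degree in $G[X]$. By $(\ast)$ and Lemma 4.3,
$$d(x_0,X)\le c-1\qquad\text{and}\qquad\sum_{v\in X_0}d(v,X)\le cm-1. \tag{6}$$

We claim that for each $i\le j$,
$$e(X_0,U_i)\le\begin{cases}cm+c-2&\text{if $x_0$ is full to $U_i$,}\\ cm+c&\text{otherwise.}\end{cases} \tag{7}$$

To prove this, suppose that some $v\in X_0$ is full to $U_i$. Let $Y$ be a set of four vertices of degree $c$ in $U_i$. For $y\in Y$, Lemma 4.5(c) shows that replacing $U_i$ by $U_i+v-y$ keeps the sequence optimal. So $d(y,X-v)\le d(v,X)$ by Lemma 4.7(ii). Hence $y$ has at least $c+1-d(v,X)$ non-neighbors in $X_0$.

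For $u\in X_0$, let $b(u)$ be the number of its non-neighbors in $Y$. Then
$$d(u,U_i)\le c+1-\frac{b(u)}2 .$$
For $b(u)=0$ this is Lemma 4.5(b). For $b(u)\in\{1,2\}$ it holds because $u$ cannot be full to $U_i$. For $b(u)\in\{3,4\}$ it holds because $|U_i|\le c+2$. Summing over $u\in X_0$ gives
$$e(X_0,U_i)\le m(c+1)-2\big(c+1-d(v,X)\big)=cm+2d(v,X)-c .$$
Taking $v=x_0$ gives the first case of (7). The second case also follows, provided that some $v\in X_0$ with $d(v,X)\le c$ is full to $U_i$.

It remains to consider the case where no such vertex is full to $U_i$. By (6), at least two vertices of $X_0$ have degree at most $c$ in $X$, since $(c+1)^2>cm$. So $e(X_0,U_i)\le m(c+1)-2=cm+c$. This proves (7).

Let $t$ be the number of tiles $U_i$ to which $x_0$ is full. By (6) and Lemma 4.5(b),
$$ck+\sigma\le d_G(x_0)\le c-1+cj+t+|R|. \tag{8}$$
By (6) and (7),
$$m(ck+\sigma)\le\sum_{v\in X_0}d_G(v)\le cm-1+j(cm+c)-2t+e(X_0,R). \tag{9}$$

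If $j\le k-1$ and $R=\emptyset$, then (8) gives $t\ge\sigma+1$. Now (9) gives
$$(c+4)\sigma\le c(k-1)-3 .$$

If $j\le k-2$ and $|R|\le m$, then (8) gives $t\ge\sigma-1$. By Lemma 4.7(ii) with $x=x_0$, each vertex of $R$ has at most $d(x_0,X)+1\le c$ neighbors in $X$. Hence $e(X_0,R)\le cm$, and (9) gives
$$(c+4)\sigma\le c(k-1)-(c-1).$$

Both conclusions contradict (5). This proves Theorem 1.3. ∎

## 5. Concluding remarks

We have determined $d_c(k)$ for all $c\ge4$ and $k\ge 1$. The excess over the value $ck$ proposed by Gould, Horn and Magnant is caused by large cliques. Indeed, Lemma 4.5 gives the following: *if $c\ge4$ and $G$ has clique number at most $c/2+1$, then $\delta(G)\ge ck$ forces $k$ disjoint rich cycles.*

To see this, let $U$ be a tile of largest value. If a vertex $x$ were full to $U$, then $U+x$ would have at most $c+3$ vertices and minimum degree at least $c+1$. It would then contain a clique with at least $(c+3)/2$ vertices. So every vertex outside $U$ has at most $c$ neighbors in $U$. For $k\ge2$ we have $U\ne V(G)$, as $U$ is $c$-degenerate, and we may apply induction to $G-U$. For $c\in\{4,5\}$ this bound is sharp, as shown by $K_{ck-1,N}$ with $N$ large.

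Our results do not determine the threshold separately for every order $n$, and two questions remain.

First, does minimum degree $ck$ suffice for all $c$ and $k$ when $n\ge(c+2)k$? In this range, Theorem 1.3 requires an additional $c(k-1)/(c+4)$.

Second, for $n=(c+1)k+r$ with $0\le r\le k-1$, is the graph $G_r$ of Section 2 always extremal? This is true for $r=0$ by the Hajnal–Szemerédi theorem, and for $r$ in the range given at the end of Section 3. Both questions would have positive answers if Theorem 1.3 remained true under the hypothesis $\delta(G)\ge ck$.
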